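\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Concatenations of Brownian pieces]{When is a concatenation of Brownian pieces two-sided Brownian motion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A concatenation of independent Brownian paths, each run up to a stopping time, is Brownian in the forward direction of time. We give a necessary and sufficient condition for it to be Brownian in the backward direction, and we prove that it is then two-sided Brownian motion seen from a random origin. We apply this to Brownian motion with stopped pieces inserted at long intervals. First passage pieces separated by deterministic gaps destroy the backward property, however fast the gaps grow. If the gaps are exponential with nondecreasing means $g_j$, the property survives if and only if $\sum 1/g_j<\infty$. For pieces stopped at the exit time of a diffusion we find a phase transition, governed by the sign of a Lyapunov exponent, and we settle the critical case. Finally, a process with independent past and future can be Brownian in both directions without being two-sided Brownian motion. These results solve four open problems of Burdzy and Scheutzow.
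\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the time reversal of processes glued together from independent pieces of Brownian paths. Burdzy and Scheutzow \cite{BS} call $\{X_t,\,t\in\R\}$ a \emph{forward Brownian motion} (FBM) if its increments after each of a sequence of random times tending to $-\infty$ form a standard Brownian motion. Reversing time gives the notion of a \emph{backward Brownian motion} (BBM). A process is a \emph{two-sided Brownian motion} (2BM) if, seen from some random origin, its two halves are independent Brownian motions. Most of the FBM's in \cite{BS} are \emph{decomposable}, that is, they are concatenations of independent Brownian paths run up to stopping times.

Which of these processes are 2BM's? By \cite[Thm.~5.1]{BS}, it is enough that the pieces be identically distributed with finite mean duration. Two counterexamples in \cite[Sect.~5]{BS} show that the obvious weakenings of this condition fail, and the first four open problems of \cite{BS} concern what lies beyond it. We will answer the question for arbitrary pieces and solve these four problems. (Numbers refer to the arXiv version of \cite{BS}.)

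Our answer uses a system of particles on a single two-sided Brownian path. Start a particle at every time $y\in\R$, and move it to the right by applying in turn the stopping rules of the last $n$ pieces before the origin. Let $f_n$ be the mass that lands in $[0,1]$. Theorem \ref{t:main} says that there are only two possibilities. Either the $f_n$ are uniformly integrable and the concatenation is 2BM, or $f_n\to0$ in probability and it is not even BBM. In the second case the mass gathers in ever heavier and sparser clusters. In particular, a decomposable FBM that is BBM must be 2BM, which solves Problem 7.1 of \cite{BS}.

Problem 7.4 of \cite{BS} asks how often one may insert ``Bessel pieces'', that is, paths stopped on hitting $-1$, among Brownian pieces of unit length and still obtain a BBM. One would expect that sufficiently rare insertions go unnoticed. We will show in Theorem \ref{t:bessel} that \emph{every} infinite set of insertions destroys the property. A frequency threshold does appear if the gaps between the Bessel pieces are random. For exponential gaps with nondecreasing means $g_j$, the process is 2BM exactly when $\sum 1/g_j<\infty$ (Theorem \ref{t:exp}).

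The first of these results is a critical phenomenon. A Bessel piece multiplies a small distance between two particles by a random factor whose logarithm has mean zero. Nearby particles therefore separate, but the expected time they need is infinite. To exhibit the transition, we will stop the pieces when the diffusion $dZ=dB+b(Z)\,dt$ leaves a bounded interval, at a time $\tau$. If the deterministic gaps satisfy $g_j\ge j^\alpha$ for some $\alpha>1/2$, then by Theorem \ref{t:phase}
\[
X\text{ is 2BM}\quad\Longleftrightarrow\quad \E\int_0^\tau b'(Z_s)\,ds>0 .
\]
Constant gaps give a 2BM for every $b$, by \cite[Thm.~5.1]{BS}. So making the insertions rarer can make them visible.

Problems 7.2 and 7.3 of \cite{BS} ask whether decomposability can be replaced by independence of the past and the future at a single time. Theorem \ref{t:counter} answers both in the negative.

Several earlier lines of work are close to ours. The passage from absolute continuity to a random shift is Thorisson's shift-coupling theorem \cite{Th}; see \cite{LMT,PT2} for other uses of shift-coupling and Palm measures for Brownian motion. Iterated shifts of point processes are studied in \cite{BH}. Our particle system resembles a stochastic flow. For isotropic Brownian flows, the image of Lebesgue measure has a nontrivial limit if the top Lyapunov exponent is positive \cite{LJ} and tends to zero if it is negative \cite{DL}; see \cite[Thm.~4.1]{DS}. Exponent zero is treated in \cite{CGS} for flows with an invariant probability measure. These results do not apply here, since our maps are discontinuous and are all driven by the same path. The second moment arguments below are in the tradition of \cite{KS} and, for the detection of a hidden path, \cite{BP}.

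Section \ref{s:def} introduces the particles, and Section \ref{s:crit} proves the criterion. Section \ref{s:clust} contains a general clustering theorem that covers the critical case. We treat Bessel pieces in Section \ref{s:bessel} and the phase transition in Section \ref{s:phase}. The counterexample is in Section \ref{s:counter}, and Section \ref{s:open} collects some remaining questions.

\section{Definitions and basic identities}\label{s:def}

Lebesgue measure of $A\subset\R$ will be written $|A|$. The positive constants $c,C$ may change from line to line.

Let $\Omega$ be the space of continuous $\omega:\R\to\R$ with $\omega_0=0$, and let $(\theta_t\omega)_s=\omega_{t+s}-\omega_t$. The halves $\omega^\pm=\{\omega_{\pm t},\,t\ge0\}$ belong to the one-sided path space $\Omega^+$, on which $\theta_t$ acts for $t\ge0$. A function on $\Omega^+$ is applied to $\omega\in\Omega$ through $\omega^+$. Let $\W^+$ be Wiener measure, and let $\W$ be the law under which $\omega^+$ and $\omega^-$ are independent with law $\W^+$. Both measures are invariant and mixing under the shifts. Unless we say otherwise, $\omega$ has law $\W$. We let $(\F_t)_{t\in\R}$ be the right-continuous filtration generated by the increments on $(-\infty,t]$, and $\cH_t$ the $\sigma$-field generated by the increments on $[t,\infty)$.

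\subsection{Definitions}

Random times may be defined on an extension of the probability space. Thus the following are properties of the law of $X$.

\begin{defi}
A continuous process $X$ is \emph{FBM} if there are random times $R_n\to-\infty$, a.s., such that each $(\theta_{R_n}X)^+$ has law $\W^+$. It is \emph{BBM} if $\{X_{-t},\,t\in\R\}$ is FBM. It is \emph{2BM} if $\theta_SX$ has law $\W$ for some random time $S$.
\end{defi}

Every 2BM is both FBM and BBM. None of the three properties is affected by a random shift, so we put the origin of a decomposable process at the end of a piece.

\begin{defi}
For $j\ge1$ let $B^j$ be a Brownian motion and $T_j$ a finite stopping time, both with respect to some filtration. Suppose that the \emph{pieces} $(T_j,B^j|_{[0,T_j]})$ are independent and $\sum T_j=\infty$, a.s. Put $S_n=-(T_1+\dots+T_n)$. The associated \emph{decomposable} FBM $X$ is defined by $X_0=0$ and $X_{S_j+t}-X_{S_j}=B^j_t$ for $t\in[0,T_j]$, with $X^+$ an independent Brownian motion.
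\end{defi}

\begin{remark}\label{r:tail}
The pieces are numbered from right to left. By the strong Markov property, $\theta_{S_J}X$ is the decomposable FBM built from the pieces $J+1,J+2,\dots$. Hence we may delete finitely many pieces when deciding whether $X$ is BBM or 2BM. We may also merge consecutive pieces.
\end{remark}

\subsection{Particles}

The conditional probability $\P(T_j\le t\mid B^j)$ depends only on $B^j|_{[0,t]}$. Inverting this distribution function, we may assume that $T_j=T_j(B^j,V_j)$, where the $V_j$ are independent uniform variables and each $T_j(\cdot,v)$ is a stopping time of the right-continuous natural filtration.

Let the $V_j$ be independent of $\omega$. For $n\ge1$ and $y\in\R$, the positions of \emph{particle} $y$ are
\[
Y_{n,n}(y)=y,\qquad Y_{n,j-1}(y)=Y_{n,j}(y)+T_j(\theta_{Y_{n,j}(y)}\omega,V_j),\quad 1\le j\le n .
\]
For fixed $y$ these are a.s.\ finite stopping times. The index $j$ counts the pieces still to be used. Define
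\begin{gather*}
\mu_{n,j}(A)=\int_\R\P(Y_{n,j}(y)\in A\mid\omega)\,dy,\\
u_n(y)=\P(Y_{n,0}(y)\in[0,1]\mid\omega),\qquad f_n=\mu_{n,0}([0,1])=\int_\R u_n(y)\,dy .
\end{gather*}
The random measure $\mu_{n,j}$ commutes with the shifts, and its restriction to $(-\infty,t]$ is $\F_t$-measurable. The variable $u_n(y)$ depends only on the increments of $\omega$ on $[y,\infty)$.

Write $x_j=Y_{n,j}(0)$. Shifting $\omega$ by $y$ and using Fubini's theorem, we get for measurable $F\ge0$
\begin{equation}\label{e:palm}
\E\int_AF(\theta_x\omega)\,\mu_{n,j}(dx)=\int_\R\E\big[\one_A(y+x_j)F(\theta_{x_j}\omega)\big]dy=|A|\,\E F(\theta_{x_j}\omega).
\end{equation}
In particular $\E f_n=1$.

Throughout the paper $U$ is uniform on $[0,1]$ and independent of everything else. Let $X^n$ be obtained from $X$ by replacing the path to the left of $S_n$ with an independent Brownian path. Then $(X^n,S_n)$ has the law of $(\theta_{x_0}\omega,-x_0)$, and the same computation gives
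\begin{equation}\label{e:dens}
\begin{split}
\E\int_\R F(\omega,y)u_n(y)\,dy&=\E\int_\R F(\theta_{-y}\omega,y)\one_{[0,1]}(y+x_0)\,dy\\
&=\E F(\theta_{-U}X^n,S_n+U).
\end{split}
\end{equation}
Thus $f_n$ is the density of the law of $\theta_{-U}X^n$ with respect to $\W$.

\section{A necessary and sufficient condition for a decomposable FBM to be 2BM}\label{s:crit}

We will use the following case of Thorisson's theorem \cite{Th}. If the laws of two random elements $X,X'$ of $\Omega$ agree on all shift-invariant Borel sets, then $\theta_SX$ has the law of $X'$ for some random time $S$.

\begin{theorem}\label{t:main}
For a decomposable FBM $X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is 2BM.
\item $X$ is BBM.
\item The sequence $(f_n)$ is uniformly integrable.
\item The sequence $(f_n)$ does not converge to $0$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
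Clearly (i) implies (ii), and (iii) implies (iv) because $\E f_n=1$.

Assume (ii), and let $\cN\in\F_1$ be $\W$-null. If $(\theta_SX)^-$ is a Brownian motion, then $\P(\theta_{S-s}X\in\cN)=0$ for each $s\ge2$. So, a.s., $\theta_tX\notin\cN$ for almost every $t\le S-2$. Letting $S\to\infty$, we see that
\begin{equation}\label{e:ac}
\text{the law of $\theta_{-U}X$ is absolutely continuous with respect to $\W$ on $\F_1$.}
\end{equation}
Since $f_n$ is $\F_1$-measurable and $\W(f_n>a)\le1/a$, it follows that the variables $f_n(\theta_{-U}X)$ are tight.

Let $V$ be the value of $f_n^{-1}\int_y^\infty u_n(z)\,dz$ at $(\omega,y)=(\theta_{-U}X^n,S_n+U)$. By \eqref{e:dens}, the conditional density of $y$ given $\omega$ is $u_n/f_n$, so $V$ is uniform on $[0,1]$. The integral involves only the increments to the right of $y$, where $\theta_{-U}X^n$ and $\theta_{-U}X$ agree. Hence $Vf_n(\theta_{-U}X^n)\le f_n(\theta_{-U}X)$, and
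\[
\E[f_n;\,f_n>a^2]=\P\big(f_n(\theta_{-U}X^n)>a^2\big)\le1/a+\P\big(f_n(\theta_{-U}X)>a\big).
\]
This proves (iii).

Assume (iv). Along a subsequence, $f_n\wedge1$ converges weakly in $L^2(\W)$ to some $g\ge0$ with $\E g>0$. If $F\ge0$ is bounded and depends on a bounded time interval, then
\[
\E F(\theta_{-U}X)=\lim_n\E F(\theta_{-U}X^n)=\lim_n\E[Ff_n]\ge\E[Fg].
\]
So the law of $\theta_{-U}X$ dominates $g\,d\W$. Consequently
\begin{equation}\label{e:less}
\P(X\in\cN)<1\quad\text{for every shift-invariant $\W$-null Borel set }\cN .
\end{equation}

We claim that this probability is in fact zero. Fix such a set $\cN$. Let $\varphi(\omega)$ be the probability that we obtain a path in $\cN$ when $\omega^+$ is replaced by an independent Brownian motion. Then $\varphi=0$, $\W$-a.s., so
\[
\cN'=\Big\{\omega:\int_\R\varphi(\theta_t\omega)\,dt>0\Big\}
\]
is also invariant and $\W$-null. The future of $\theta_{S_n}X$ is a Brownian motion independent of its past. As $\cN$ is invariant, $\varphi(\theta_{S_n+t}X)$ is, for $t\ge0$, the conditional probability of $\{X\in\cN\}$ given the path of $\theta_{S_n}X$ up to time $t$. By Blumenthal's zero-one law it converges in $L^1$ to $\varphi(\theta_{S_n}X)$ as $t\downarrow0$. So do its averages over $t\in[0,\eps]$ as $\eps\downarrow0$, and therefore
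\[
\P(X\in\cN')\ge\P\big(\varphi(\theta_{S_n}X)>0\big).
\]
Now $\varphi(\theta_{S_n}X)$ is also the conditional probability of $\{X\in\cN\}$ given the pieces $n+1,n+2,\dots$. By Kolmogorov's zero-one law it tends to $\P(X\in\cN)$, a.s. If this number were positive, we would get $\P(X\in\cN')=1$, contrary to \eqref{e:less}. This proves the claim.

Since $\W$ is ergodic, the law of $X$ agrees with $\W$ on all invariant sets. Thorisson's theorem gives (i).
\end{proof}

\section{Clustering of particles}\label{s:clust}

In this section each piece consists of a deterministic gap followed by a stopped path:
\begin{equation}\label{e:gap}
T_j(\omega)=g_j+\tau_j(\theta_{g_j}\omega).
\end{equation}
Here $g_j\ge1$ are constants and the $\tau_j$ are a.s.\ finite, non-randomized stopping times. The rule $\tau_j$ takes two particles at distance $d>0$ to the signed distance
\[
\Delta_j(d)=d+\tau_j(\theta_d\omega)-\tau_j(\omega).
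\]
We put $\Delta_j(0)=0$ and $\eta_j(d)=\log(|\Delta_j(d)|/d)$. Our first assumption says that small distances do not grow on the logarithmic scale. The second says that distant particles can meet.

\begin{enumerate}
\item[(A)] There are $\delta_0,c_0,C_0>0$ such that, for all $j$ and $0<d<\delta_0$,
\[
\E\eta_j(d)\le C_0d^{c_0},\qquad\E\eta_j(d)^2\le C_0,\qquad\P(\pm\eta_j(d)\ge1)\ge c_0 .
\]
\item[(B)] For all $m\ge1$ and $\delta>0$ there are $L>1$, $q>0$ and, for all large $j$, Borel sets $E_j\subset\Omega^+$ with $\W^+(E_j)\ge m/L$ and the following property. If $w\in E_j$, $d\in[1,L]$, and $\omega$ follows $w$ on $[0,d]$ and then continues as a Brownian motion, then $|d+T_j(\theta_d\omega)-T_j(\omega)|<\delta$ with probability at least $q$.
\end{enumerate}

\begin{theorem}\label{t:clust}
If {\rm(A)} and {\rm(B)} hold, then $X$ is not BBM.
\end{theorem}

We need two lemmas. The first shows that the time for which two particles stay together has a heavy tail, uniformly in their initial distance.

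\begin{lemma}\label{l:surv}
Under {\rm(A)} there are $\delta\in(0,1/2)$ and $c,C$ with the following property. Let $k\ge2$, let $d_0\in[0,\delta)$ be a constant, and let $d_1,\dots,d_k\ge0$ be random, with $d_i\wedge\frac12$ adapted to a filtration $(\cA_i)$. Suppose that, on $\{d_i<\delta\}$, the conditional law of $d_{i+1}$ given $\cA_i$ is that of $|\Delta_{k-i}(d)|$ with $d=d_i$. Then there is a stopping time $\sigma\in\{1,\dots,k,\infty\}$, a measurable function of $(d_i)$, such that $d_i<\delta$ for $i<\sigma$ and
\begin{equation}\label{e:surv}
\sum_{i=0}^k\P(\sigma>i)\le Ck\,\P(\sigma>k),\qquad k\,\P(\sigma>k)\ge c\log k .
\end{equation}
\end{lemma}

\begin{proof}
If $d_0=0$, take $\sigma=\infty$. Otherwise let $z_i=-\log(2d_i)$ and $h(z)=(1+(z\vee0)^2)^{1/2}$. The function $h$ is convex, nondecreasing and $1$-Lipschitz, and $h(z_i)$ is adapted. Let $z=-\log(2d)$ be large and $\eta=\eta_j(d)$. The remainder in the first order Taylor expansion of $h(z-\eta)$ is nonnegative, and it is at least $cz^{-3}$ on $\{\eta\le-1\}$. So there is $z_*\ge2$ with $\delta:=e^{-z_*}/2<\delta_0$ such that
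\begin{equation}\label{e:sub}
\E h(z-\eta)-h(z)\ge-C_0e^{-c_0z}+cz^{-3}\ge0\qquad\text{for }z\ge z_* .
\end{equation}
Define a martingale by $M_0=h(z_0)-h(z_*)>0$ and
\[
M_{i+1}-M_i=h(z_{i+1})-\E[h(z_{i+1})\mid\cA_i],
\]
and stop it at $\sigma=\inf\{i:M_i\le0\}$. By \eqref{e:sub} and induction, $M_i\le h(z_i)-h(z_*)$ for $i\le\sigma$. Hence $d_i<\delta$ for $i<\sigma$.

Before $\sigma$, the increments of $M$ have conditional variance at most $C_0$. Their conditional absolute mean is at least $c_0/2$, because $h(z+1)-h(z-1)\ge1$ for $z\ge2$. They are centered, so the Paley--Zygmund inequality gives $c_1>0$ such that each exceeds $c_1$ with conditional probability at least $c_1$.

Fix $1\le l\le k$. Put $R=\sqrt l$, $s_l=\sum_{i<l}\P(\sigma>i)$ and $v=\E(M_l\vee0)\ge M_0$. Let $\psi(x)=x-R(1-e^{-x/R})$ for $x\ge0$ and $\psi(x)=0$ for $x<0$. This function is convex, $0\le\psi(x)\le x\vee0$, and $\psi''\ge c/R$ on $(0,R+c_1]$. Therefore
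\[
v\ge\E\psi(M_l)\ge\frac cR\sum_{i<l}\P(0<M_i\le R).
\]
Also $\P(M_i>R)\le v/R$ for $i\le l$. Adding these bounds gives $s_l\le Cv\sqrt l$. Hence $\E M_l^2\le M_0^2+C_0s_l\le v^2+Cv\sqrt l$, and by the Cauchy--Schwarz inequality
\[
\P(\sigma>l)\ge\frac{v^2}{\E M_l^2}\ge c\Big(1\wedge\frac v{\sqrt l}\Big)\ge\frac{cs_l}l .
\]
The case $l=k$ gives the first bound in \eqref{e:surv}. Since $s_l\ge1$, we also have $\P(\sigma>l)\ge c/l$ for every $l\le k$. So $s_k\ge c\log k$, which gives the second bound.
\end{proof}

Fix $\delta$ as in the lemma. Let $K\ge4$ and $n=2K$, and recall that $x_j=Y_{n,j}(0)$. Define
\[
D_j(y)=|Y_{n,j}(y)-x_j|,\qquad N_j=|\{y:D_j(y)<\delta\}|,\qquad\cG_j=\F_{x_j+1/2}.
\]
Thus $N_j$ is the mass of the cluster around particle $0$. The $\sigma$-fields $\cG_j$ increase as $j$ decreases, and $D_j(y)\wedge\frac12$ is $\cG_j$-measurable. The next lemma shows that mass which is often in the cluster leaves a trace at the last step.

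\begin{lemma}\label{l:second}
Let $a>0$ and $\alpha\in(0,1]$. For $K\le j<2K$ let $A_j\subset\{y:D_j(y)<\delta\}$ be $\cG_j$-measurable random sets with $|A_j|\le a$ and $\sum_j\E|A_j|\ge\alpha aK$. Then
\[
\P(N_0\ge c\alpha^4a)\ge c\alpha^2 .
\]
If moreover $D_{j+1}(y)\ge\delta$ for all $j$ and $y\in A_j$, then
\[
\P(N_0\ge c\alpha^4a\log K)\ge c\alpha^2 .
\]
The constant $c$ depends only on the constants in {\rm(A)}.
\end{lemma}

\begin{proof}
On $\{D_j(y)<\delta\}$, particles $0$ and $y$ both start to apply $\tau_j$ after time $x_j+1/2$, since $g_j\ge1$. By the strong Markov property, Lemma \ref{l:surv} applies conditionally on $\cG_j$ to $d_i=D_{j-i}(y)$, with $k=j$ and $\cA_i=\cG_{j-i}$. Call the resulting stopping time $\sigma_j(y)$, and let $p_j(y)=\P(\sigma_j(y)>j\mid\cG_j)$. For $0\le i\le j$ put
\[
F_{j,i}(y)=\frac{\one\{y\in A_j,\ \sigma_j(y)>j-i\}}{Kp_j(y)},\qquad F(y)=\sum_{K\le j<2K}F_{j,0}(y).
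\]
The variable $F_{j,i}(y)$ is $\cG_i$-measurable and dominates $F_{j,0}(y)$. By definition and by \eqref{e:surv},
\[
\E[F_{j,0}(y)\mid\cG_j]=\frac{\one_{A_j}(y)}K,\qquad\sum_{i\le j}\E[F_{j,i}(y)\mid\cG_j]\le C\one_{A_j}(y).
\]
So $\E\int F\ge\alpha a$. For $K\le i\le j$, conditioning on $\cG_i$ gives
\[
\E[F_{j,0}(y)F_{i,0}(y')]\le K^{-1}\E[F_{j,i}(y)\one_{A_i}(y')].
\]
Integrate this in $y$ and $y'$, or put $y'=y$ and integrate in $y$. Summing over $i\le j$ and over $j$, we obtain
\[
\E\Big(\int F\Big)^2\le Ca^2,\qquad\E\int F^2\le Ca .
\]
By the Paley--Zygmund and Markov inequalities, with probability at least $c\alpha^2$ we have both $\int F\ge\alpha a/2$ and $\int F^2\le Ca/\alpha^2$. Since $F(y)=0$ unless $D_0(y)<\delta$, we have $(\int F)^2\le N_0\int F^2$. The first assertion follows.

If $F_{j,0}(y)>0$, then $D_{i+1}(y)<\delta$ for all $i<j$. Under the extra assumption, at most one term of $F(y)$ is therefore nonzero. By the second bound in \eqref{e:surv},
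\[
\E\int F^2=\sum_j\E\int_{A_j}\frac{dy}{K^2p_j(y)}\le\frac{Ca}{\log K},
\]
and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clust}]
Suppose that $X$ is BBM. By \eqref{e:palm},
\[
\P(N_0>a)\le\E[f_n;\ \mu_{n,0}([-1,2])>a],
\]
and the event on the right has probability at most $3/a$. By Theorem \ref{t:main}, $N_0$ is tight as $K$ varies. We will first deduce that the clusters are often light, and then that light clusters keep receiving new mass.

\emph{Step 1.} Suppose that $\sum_{K\le j<2K}\P(N_j>a)\ge K/4$. On $\{N_j>a\}$ let $A_j$ be the intersection of $\{y:D_j(y)<\delta\}$ with the smallest centered interval for which $|A_j|=a$, and otherwise let $A_j=\emptyset$. Lemma \ref{l:second} gives $\P(N_0\ge ca)\ge c$. By tightness we can fix $a\ge1$ so large that this fails for every $K$. Then at least $K/4$ indices $j\in(K,2K)$ satisfy
\begin{equation}\label{e:light}
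\P(N_j\le a)\ge1/2 .
\end{equation}

\emph{Step 2.} Put $\bar a=2a/\delta$, and take $L,q,E_j$ from (B) with $m=4(\bar a+1)$. Let $K$ be so large that $E_j$ is defined for $j\ge K$. Fix $j\in(K,2K)$ satisfying \eqref{e:light}, and write $\mu=\mu_{n,j}$. Call $x$ \emph{light} if $\mu((x-\delta,x])\le a$, and let $\xi$ be the restriction of $\mu$ to the light points. An interval shorter than $\delta$ has $\xi$-measure at most $a$. So an interval of length $r\ge1$ has $\xi$-measure at most $\bar ar$.

The event that $x_j$ is light belongs to $\F_{x_j}$. By \eqref{e:palm}, \eqref{e:light} and the strong Markov property,
\[
\E\,\xi\{y\in[0,1]:\theta_y\omega\in E_j\}\ge\tfrac12\W^+(E_j)\ge2(\bar a+1)/L .
\]
The set $\{y\in[0,L]:\xi([y,L])\le\bar a+1\}$ has $\xi$-measure at most $\bar a+1$, so by stationarity
\[
\E\,\xi\{y\in[0,1]:\xi([y,y+L])\le\bar a+1\}\le(\bar a+1)/L .
\]
Subtracting, and using $\xi([y,y+1])\le\bar a$, we get
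\[
\E\iint\one\{y\in[0,1],\ 1<x-y\le L,\ \theta_y\omega\in E_j\}\,\xi(dy)\,\xi(dx)\ge1/L .
\]
A measure on $\R^2$ that is invariant under diagonal translations has equal marginals. So we may replace the condition $y\in[0,1]$ by $x\in[0,1]$. Since $\xi\le\mu$, \eqref{e:palm} then yields
\begin{equation}\label{e:flux}
\E\,\xi\{y\in[x_j-L,x_j-1):\theta_y\omega\in E_j\}\ge1/L .
\end{equation}

Let $A_{j-1}$ be the set of particles $z$ such that $Y_{n,j}(z)$ is a light point of $[x_j-L,x_j-1)$ and $D_{j-1}(z)<\delta$. This set is $\cG_{j-1}$-measurable, $|A_{j-1}|\le\bar aL$, and $D_j\ge\delta$ on it. The restriction of $\xi$ to $(-\infty,x_j]$ is $\F_{x_j}$-measurable. Hence
\[
\E|A_{j-1}|=\E\int_{[x_j-L,x_j-1)}Q(y)\,\xi(dy),
\]
where $Q(y)$ is the probability that $T_j$ takes $y$ and $x_j$ to points less than $\delta$ apart when the path after $x_j$ is resampled. By (B), $Q(y)\ge q$ whenever $\theta_y\omega\in E_j$. So \eqref{e:flux} gives $\E|A_{j-1}|\ge q/L$.

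Let the remaining sets $A_i$ be empty. The second part of Lemma \ref{l:second} applies with $\bar aL$ in place of $a$ and $\alpha=q/(4\bar aL^2)$. It gives $\P(N_0\ge c\log K)\ge c$ for all large $K$, with $c$ independent of $K$. This contradicts tightness.
\end{proof}

\section{Bessel pieces}\label{s:bessel}

A \emph{Bessel piece} is a Brownian path stopped on first hitting $-1$. We will write $\chi$ for a standard normal variable and $H$ for a variable with the law of the hitting time of $1$. Recall that $H$ has the law of $\chi^{-2}$.

\begin{theorem}\label{t:bessel}
Let $X$ be a decomposable FBM such that, for each $j$, either $T_j\equiv1$ or the $j$-th piece is a Bessel piece. If there are finitely many Bessel pieces, then $X$ is 2BM. Otherwise $X$ is not BBM.
\end{theorem}

\begin{proof}
The first assertion follows from Remark \ref{r:tail}. If there are only finitely many pieces of unit length, then $X_t\to\infty$ as $t\to-\infty$, as in \cite[Example 2.8]{BS}, and $X$ is not BBM. In the remaining case we delete finitely many pieces and merge the others into blocks of the form \eqref{e:gap}, where $\tau_j$ is the hitting time of $-a_j$ and $g_j,a_j\ge1$. We will check (A) and (B), dropping the index $j$.

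On $\{\tau>d\}$ the two particles wait for the levels $-a$ and $\omega_d-a$. After reaching the higher level, the path must descend by $|\omega_d|$. So
\begin{equation}\label{e:exact}
|\Delta(d)|=\omega_d^2H\quad\text{on }\{\tau>d\},
\end{equation}
with $H$ independent of $\F_d$. On $\{\tau\le d\}$ define $H=\tau(\theta_d\omega)/a^2$, so that $a^2H\le\Delta(d)\le d+a^2H$. This event has probability at most $2e^{-a^2/(2d)}$. With $\chi=\omega_d/\sqrt d$, it follows that
\[
\|\eta(d)-\log(\chi^2H)\|_2\le Cd\qquad(0<d\le1),
\]
uniformly in $a\ge1$. The law of $\log(\chi^2H)$ is symmetric, with finite variance and full support. This proves (A).

The probability that $\omega\ge-1/2$ on $[0,L]$ is of order $L^{-1/2}$. Given $m$, we can therefore choose $L>1$ and then $r$ so that
\[
E=\{w:-1/2\le w\le r\text{ on }[0,L]\}
\]
satisfies $\W^+(E)\ge m/L$. Let $E_j=\theta_g^{-1}E$. Let $w$, $d$ and $\omega$ be as in (B), and put $\beta=\theta_g\omega$ and $s=(d-g)\vee0$. The path $\beta$ is prescribed on $[0,s]$, where it stays in $[-1/2,r]$, and it is Brownian afterwards. Also $1\le d-s\le L$. So, with probability at least $c(L,r)>0$, we have $\beta>-1$ on $[0,d]$ and $|\beta_d|\le1$. By \eqref{e:exact} applied to $\beta$, (B) holds with $q=c(L,r)\P(H<\delta)$. Theorem \ref{t:clust} completes the proof.
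\end{proof}

Random gaps break up the clusters, and then the frequency of the Bessel pieces decides the matter.

\begin{theorem}\label{t:exp}
Suppose that the $j$-th piece is a Brownian path run for an independent exponential time with mean $g_j>0$, followed by a Bessel piece.
\begin{enumerate}[\rm(i)]
\item If $\sum1/g_j<\infty$, then $X$ is 2BM.
\item If $(g_j)$ is nondecreasing and $\sum1/g_j=\infty$, then $X$ is not BBM.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We will bound $\E[f_n\log^+f_n]$. Fix $n$. Put $u_0=\one_{[0,1]}$, $v=\sum_{j=0}^{n-1}u_j$, and
\[
e_r(t)=\inf\{s\ge t:\omega_s=\omega_t-r\}.
\]
Each $u_j$ takes values in $[0,1]$ and vanishes on $(1,\infty)$. For $j\ge1$ it is Lipschitz, because
\[
u_j(t)=g_j^{-1}\int_t^\infty e^{-(s-t)/g_j}u_{j-1}(e_1(s))\,ds .
\]

As $t$ decreases from $1$, $M_t=\E[f_n\mid\cH_t]$ is a martingale that starts at $1$ and converges to $f_n$. To compute it, we sort the particles $y<t$ by their state at time $t$, which is independent of $\cH_t$. The expected mass in a given state equals the expected time that one particle spends in that state. For the $j$-th gap this is $g_j$. For the $j$-th Bessel piece, at height in $dr$ above its final level, it is $G(r)\,dr$, where $G(r)=2(r\wedge1)$ is the Green function of Brownian motion started at $1$ and killed at $0$. The expected mass that has landed in $[0,1]$ before time $t$ is $t\vee0$. Since the gaps are memoryless,
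\begin{equation}\label{e:mart}
M_t=(t\vee0)+\int_t^\infty u_n(y)\,dy+\sum_{j=1}^ng_ju_j(t)+I_t,\qquad I_t=\int_0^\infty G(r)v(e_r(t))\,dr .
\end{equation}

The first three terms are Lipschitz in $t$. Let $s<t$, and let $\eps$ be the oscillation of $\omega$ on $[s,t]$. If $|\ell-\omega_t|>\eps$, then the first visits to level $\ell$ after $s$ and after $t$ coincide. Writing $I_s$ and $I_t$ as integrals over $\ell$ and using $0\le v\le n$, we find
\[
I_s-I_t=(\omega_s-\omega_t)\rho_t+O(n\eps^2),\qquad\rho_t=2\int_0^1v(e_r(t))\,dr,
\]
and likewise $\rho_s-\rho_t=O(n\eps)$. So $M$ is continuous, with quadratic variation $\rho_t^2\,dt$.

Let $M_t^*=\max_{t\le s\le1}M_s\ge1$. By the Cauchy--Schwarz inequality and \eqref{e:mart}, for $s\le1$,
\[
v(s)^2\le2u_0(s)+2M_s\sum_{j=1}^nu_j(s)/g_j .
\]
As $e_r(t)\ge t$, this gives
\[
\frac{\rho_t^2}{M_t^*}\le8\int_0^1\Big(u_0+\sum_{j=1}^n\frac{u_j}{g_j}\Big)(e_r(t))\,dr .
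\]
We have $\E\int_\R u_j(e_r(t))\,dt=1$, by \eqref{e:palm} for particles that first move from $t$ to $e_r(t)$. By It\^o's formula in reversed time,
\[
M_t^2/M_t^*+M_t^*-\int_t^1\rho_s^2/M_s^*\,ds
\]
is a local martingale. Localization and monotone convergence give $\E M^*_{-\infty}\le10+8\sum_j1/g_j$. Finally, optional stopping gives $\E[f_n;M^*_{-\infty}>a]=a\P(M^*_{-\infty}>a)$ for $a\ge1$. Hence
\[
\E[f_n\log^+f_n]\le\E[f_n\log M^*_{-\infty}]=\int_1^\infty\P(M^*_{-\infty}>a)\,da\le10+8\sum_j1/g_j .
\]
So $(f_n)$ is uniformly integrable, and Theorem \ref{t:main} applies.

(ii) We will detect the upward drift of $X^-$. Put $\gamma_k=g_{2^k}+2^k$ and $s_k=C_12^k\gamma_k$ for $k\ge0$. The first $2^k$ gaps have total mean at most $2^kg_{2^k}$, and the total duration of $2^k$ Bessel pieces has the law of $4^kH$. So we can fix $C_1\ge1$ with $\P(|S_{2^k}|\le s_k)\ge1/2$ for all $k$. By Cauchy's condensation test,
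\[
v_n:=\sum_{k\le n}2^k/\gamma_k\ge\tfrac12\sum_{k\le n}\big(1\wedge2^k/g_{2^k}\big)\longrightarrow\infty .
\]
Let $L_n(\omega)=\sum_{k\le n}\omega_{-s_k}/\gamma_k$. Under $\W$,
\[
\E L_n^2\le2\sum_{k\le l\le n}\frac{s_k}{\gamma_k\gamma_l}\le4C_1v_n .
\]
If $X$ were BBM, $L_n(\theta_{-U}X)/\sqrt{v_n}$ would be tight by \eqref{e:ac}.

Let $\beta$ be the concatenation of the time-reversed paths of the gaps. It is a Brownian motion independent of the lengths of the gaps and of the Bessel pieces. Let $\phi(t)\le t$ be the time in $[-t,0]$ occupied by gaps. A reversed Bessel piece is nonnegative and ends at $1$, so $X_{-t}\ge\beta_{\phi(t)}+\#\{j\ge1:|S_j|\le t\}$. Therefore
\[
L_n(\theta_{-U}X)\ge\sum_{k\le n}\frac{\beta_{\phi(s_k+U)}}{\gamma_k}+\sum_{k\le n}\frac{2^k}{\gamma_k}\one\{|S_{2^k}|\le s_k\}-2|X_{-U}| .
\]
The first sum has second moment at most $8C_1v_n$. The second lies in $[0,v_n]$ and has mean at least $v_n/2$, so it is at least $v_n/4$ with probability at least $1/3$. Thus $L_n(\theta_{-U}X)/\sqrt{v_n}$ is not tight.
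\end{proof}

\section{A phase transition}\label{s:phase}

Let $I$ be a bounded open interval containing $0$. Let $b\in C^2(\R)$, with $|b|,|b'|,|b''|$ bounded by a constant $\kappa\ge1$; only the values of $b$ on $I$ will matter. Define
\begin{gather*}
Z_t=\omega_t+\int_0^tb(Z_s)\,ds,\qquad\tau=\inf\{t\ge0:Z_t\notin I\},\\
\Lambda=\int_0^\tau b'(Z_s)\,ds,\qquad\lambda=\E\Lambda .
\end{gather*}

\begin{theorem}\label{t:phase}
Let $X$ be the decomposable FBM given by \eqref{e:gap}, with $\tau_j=\tau$ for all $j$.
\begin{enumerate}[\rm(i)]
\item If $\lambda\le0$ and $g_j\to\infty$, then $X$ is not BBM.
\item If $\lambda>0$ and $g_j\ge j^\alpha$ for some $\alpha>1/2$ and all large $j$, then $X$ is 2BM.
\end{enumerate}
\end{theorem}

For example, if $b(x)=\beta x$ on $I$ and $g_j=j$, then $X$ is 2BM if and only if $\beta>0$. The next lemma identifies $2\lambda$ as the Lyapunov exponent of the particle motion. We will use two standard consequences of the boundedness of $b$: the time $\tau$ has an exponential moment, and $Z_d$ has a density bounded by $C(d\wedge1)^{-1/2}$.

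\begin{lemma}\label{l:diff}
\begin{enumerate}[\rm(a)]
\item $\|\log^+(1/|\Delta(d)|)\|_4\le C(1+\log^+(1/d))$ for all $d>0$.
\item For small $d$, $|\E\eta(d)-2\lambda|\le Cd^c$, $\E\eta(d)^2\le C$ and $\P(\pm\eta(d)\ge1)\ge c$.
\item $\inf_{1\le d\le L}\P(|\Delta(d)|<\delta)>0$ for all $L>1$ and $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z'$ solve the same equation, starting from $0$ at time $d$, and let $\tau'=d+\tau(\theta_d\omega)$ be its exit time. Then $\Delta(d)=\tau'-\tau$. Put $\sigma=\tau\wedge\tau'$. For $t\ge d$,
\begin{equation}\label{e:flow}
Z_t-Z_t'=Z_d\exp\Big(\int_d^tb'(\zeta_s)\,ds\Big)
\end{equation}
with $\zeta_s$ between $Z_s$ and $Z'_s$. The analogous formula holds for any two solutions.

(a) Let $r\in(0,1)$. By Chebyshev's inequality, the oscillation of $Z$ on $[\sigma,\sigma+r^3]$ exceeds $r$ with probability at most $Cr$. If it does not, and $|\Delta(d)|\le r^3$, then $Z_{\tau'}$ is within $r$ of $\partial I$. Given $\cH_d$, the variable $Z_{\tau'}$ is an increasing function of $Z_d$ with slope at least $e^{-\kappa(\tau'-d)}$. Since $Z_d$ is independent of $\cH_d$,
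\[
\P(|\Delta(d)|\le r^3)\le Cr+\E\Big[1\wedge\frac{Cre^{\kappa\tau}}{\sqrt{d\wedge1}}\Big]\le C\Big(\frac r{\sqrt{d\wedge1}}\Big)^c .
\]
This implies (a).

(b) On $\{\tau>d\}$, one of $Z_\sigma,Z'_\sigma$ is an endpoint of $I$, and the other lies in $\bar I$ at a distance $h>0$ from it. Let
\[
\beta_t=\pm h^{-1}(\omega_{\sigma+h^2t}-\omega_\sigma),
\]
with the plus sign for the right endpoint. On $\{\tau\le d\}$ use $h=1$ and the plus sign. Then $\beta$ is a Brownian motion independent of $\F_\sigma$. Let $H_x$ be its hitting time of $x$, let $\chi=\omega_d/\sqrt d$, and put
\[
\eta_0=\log\chi^2+2\Lambda(\theta_d\omega)+\log H_1 .
\]
Then $\E\eta_0=2\lambda$ and $\|\eta_0\|_4\le C$.

Call an event \emph{likely} if its probability is at least $1-Cd^c$ for small $d$. It is likely that
\[
\tau>d,\qquad d^{1/8}\le|\chi|\le d^{-1/8},\qquad\tau'-d\le(8\kappa)^{-1}\log(1/d).
\]
On this event, \eqref{e:flow} and $|Z_d-\omega_d|\le\kappa d$ show that $|Z-Z'|\le2d^{1/4}$ on $[d,\tau']$. In particular $h\le2d^{1/4}$, and
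\begin{equation}\label{e:h}
\log(h^2/d)=\log\chi^2+2\int_d^\sigma b'(Z'_s)\,ds+O(d^{1/8}).
\end{equation}
After rescaling, the solution that has not yet left $I$ moves like $\beta$ plus a drift bounded by $\kappa h$. It leaves at time $|\Delta(d)|/h^2$, on reaching $1$ or $1-|I|/h$. Up to time $d^{-1/8}$ the drift contributes at most $x=2\kappa d^{1/8}$. It is likely that $\beta\ge-d^{-1/8}$ up to that time, and that
\[
H_{1+x}\le d^{-1/8},\qquad H_{1+x}-H_{1-x}\le x,\qquad H_{1-x}\ge\sqrt x .
\]
When all these events occur, $H_{1-x}\le|\Delta(d)|/h^2\le H_{1+x}$. Hence
\begin{equation}\label{e:H}
\log(|\Delta(d)|/h^2)=\log H_1+O(\sqrt x),\qquad\tau'-\sigma\le|\Delta(d)|\le4d^{3/8}.
\end{equation}
By \eqref{e:h} and \eqref{e:H}, it is likely that $|\eta(d)-\eta_0|\le Cd^{1/16}$. Part (a) and the bound $|\Delta(d)|\le\tau+\tau'$ give $\|\eta(d)\|_4\le C\log(1/d)$. By H\"older's inequality, $\|\eta(d)-\eta_0\|_2\le Cd^c$. This proves the first two claims. The third follows from \eqref{e:H}, because $\log(h^2/d)$ is tight and independent of $\log H_1$, which has full support.

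(c) For each $r>0$, Girsanov's theorem bounds $\P(\tau>d,\,|Z_d|<r)$ away from zero for $d\in[1,L]$. On this event $h\le re^{\kappa(\tau'-d)}$, and $\tau'-d$ is independent of $\F_d$. The exit time from a point at distance $h$ from $\partial I$ tends to $0$ in probability as $h\to0$. So for small $r$ the conditional probability of $\{|\Delta(d)|<\delta\}$ is at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:phase}]
(i) Lemma \ref{l:diff}(b) gives (A). For (B) take $L=2m$ and $E_j=\Omega^+$. Once $g_j\ge L$, the probability in (B) equals $\P(|\Delta(d)|<\delta)$, and Lemma \ref{l:diff}(c) applies. Now use Theorem \ref{t:clust}.

(ii) We first consider two particles that share a new, independent Brownian path at each step. Their signed distance $(D_n)$ is a Markov chain whose kernel $P$ takes $\pm d$ to $\pm\Delta(d)$. Started away from $0$, it never hits $0$. It is a martingale, and $D_k-D_0$ is the difference of two sums of $k$ independent copies of $\tau$. So $\E_d(D_k-d)^4\le Ck^2$. We claim that
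\begin{equation}\label{e:r}
r_n:=\int_\R\P_y(|D_n|\le1)\,dy\quad\text{satisfies}\quad\liminf_nr_n<\infty .
\end{equation}

Let $\ell(x)=\log^+(1/|x|)$ and $\psi(x)=\sqrt{1+x^2}$. For $0<d<1$,
\[
\ell(\Delta(d))-\ell(d)=-\eta(d)+\big((\eta(d)-\ell(d))\vee0\big).
\]
By Lemma \ref{l:diff}(b) there is $\delta\in(0,1)$ such that $P\ell(d)-\ell(d)\le-\lambda$ for $0<|d|<\delta$. For $|d|\ge\delta$, Lemma \ref{l:diff}(a) gives
\[
P\ell(d)\le C\,\P(\tau>|d|-1)^{1/2}\le Ce^{-c|d|}.
\]
By convexity, $P\psi\ge\psi$. For $d\ge\delta$ we have $\Delta(d)\ge d+1$ with probability at least $\P(\tau\le\delta)\P(\tau\ge2)>0$. So $P\psi(d)-\psi(d)\ge c(1+|d|)^{-3}$ for $|d|\ge\delta$. Consequently, if $A$ is large, $\Psi=A\psi-\ell$ satisfies $P\Psi-\Psi\ge c\one_{[-1,1]}$ on $\R\setminus\{0\}$. Summing along the chain,
\[
c\sum_{n<k}\P_y(|D_n|\le1)\le A\big(\E_y\psi(D_k)-\psi(y)\big)+\ell(y).
\]
Taylor's formula, the martingale property and the fourth moment bound give
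\begin{align*}
\E_y\psi(D_k)-\psi(y)&\le\int\psi''(u)\,\E_y\big[(|D_k-y|-|u-y|)\vee0\big]\,du\\
&\le C\int\psi''(u)\Big(\sqrt k\wedge\frac{k^2}{|u-y|^3}\Big)du .
\end{align*}
Since $\psi''$ and $\ell$ are integrable, integration in $y$ yields $\sum_{n<k}r_n\le Ck$. This proves \eqref{e:r}.

We return to the particles $Y_{n,j}(y)$. Let $\tau^{(i)}$ be independent copies of $\tau$. By Remark \ref{r:tail} and the law of the iterated logarithm, we may assume that with probability at least $1/2$
\begin{equation}\label{e:reg}
|\tau^{(1)}+\dots+\tau^{(j)}-j\E\tau|\le(g_j-1)/2
\end{equation}
for all $j\ge1$. Call particle $y$ \emph{regular} if the variables $\tau^{(i)}=Y_{n,i-1}(y)-Y_{n,i}(y)-g_i$ satisfy \eqref{e:reg} for $1\le j\le n$. Let $f_n'\le f_n$ be the measure of the set of regular $y$ with $Y_{n,0}(y)\in[0,1]$. As in \eqref{e:palm}, $\E f_n'\ge1/2$ and
\[
\E(f_n')^2\le\int_\R\P\big(0\text{ and }y\text{ are regular},\ |Y_{n,0}(y)-Y_{n,0}(0)|\le1\big)\,dy .
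\]
On the event in this integral, $|Y_{n,j}(y)-Y_{n,j}(0)|\le g_j$ for all $1\le j\le n$. Whenever this inequality holds for a given $j$, both particles end their $j$-th gap no earlier than the stopping time $Y_{n,j}(y)\vee Y_{n,j}(0)$. By the strong Markov property, the next step of their difference then has kernel $P$. Hence $\E(f_n')^2\le r_n$, and the Paley--Zygmund inequality gives $\P(f_n\ge1/4)\ge1/(16r_n)$. By \eqref{e:r}, condition (iv) of Theorem \ref{t:main} holds.
\end{proof}

\section{An FBM and BBM with independent halves that is not a 2BM}\label{s:counter}

The example in \cite[Thm.~6.1]{BS} is FBM and BBM but not 2BM because its past and future are strongly correlated. We will show that no such correlation is needed. In our example each half records, far from the origin, its own first increment. Brownian motion has exceptional times at which one such record is correct, but no times at which both are.

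\begin{theorem}\label{t:counter}
There is a process $X$, with $X^+$ and $X^-$ independent and identically distributed, that is FBM and BBM but not 2BM.
\end{theorem}

This process satisfies the hypotheses of Problems 7.2 and 7.3 of \cite{BS}. Contrary to the comment following those problems, a positive answer to Problem 7.1 does not carry over to them.

The following lemma is an instance of the filling scheme of Rost \cite{Ro}, which was applied to Brownian paths in \cite{PT1}.

\begin{lemma}\label{l:fill}
If $Y$ has law $\nu\ll\W^+$, then there is a random integer $S\ge0$ such that $\theta_SY$ has law $\W^+$ and $\P(S\ne0)\le\|\nu-\W^+\|_{TV}$.
\end{lemma}

\begin{proof}
Start with $\nu_0=\nu$ and $\nu_0'=\W^+$. Given $\nu_k$ and $\nu'_k$, let $\alpha_k=(\theta_k\nu_k)\wedge\nu_k'$, and let $\beta_k\le\nu_k$ have density $(d\alpha_k/d(\theta_k\nu_k))\circ\theta_k$ with respect to $\nu_k$. Then $\theta_k\beta_k=\alpha_k$. Put $\nu_{k+1}=\nu_k-\beta_k$ and $\nu'_{k+1}=\nu'_k-\alpha_k$.

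The limits $\nu_\infty,\nu'_\infty$ have equal mass, and $\theta_k\nu_\infty\perp\nu'_\infty$ for all $k$. If $A$ and $A'$ are the sets on which their densities with respect to $\W^+$ are positive, then $\W^+(A\cap\theta_k^{-1}A')=0$ for all $k$. By mixing, both limits vanish. Choose $S$ with $\P(S=k\mid Y)=(d\beta_k/d\nu)(Y)$. Then $\theta_SY$ has law $\sum\alpha_k=\W^+$, and $\P(S=0)$ is the mass of $\nu\wedge\W^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $F$ be the distribution function of the fractional part of $\chi$, and put $\varphi(x)=F(x-\lfloor x\rfloor)$. Then $F$ is bi-Lipschitz on $[0,1]$, and $\varphi(\chi)$ is uniform. Let $t_j=4^{j(j+1)}$ for $j\ge1$. For $w\in\Omega^+$ let $s_j(w)=\one\{w_{2t_j}>w_{t_j}\}$, and let $a_j(w)$ be the $j$-th binary digit of $\varphi(w_1)$.

For $0\le n\le\infty$, take a Brownian path $w$ and reverse the sign of its increments on $[t_j,2t_j]$ for each $j\le n$ with $s_j(w)\ne a_j(w)$. Let $Q_n$ be the law of the result. For finite $n$ it has density
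\[
p_n(w)=2^n\one\{s_j(w)=a_j(w)\text{ for all }j\le n\}
\]
with respect to $\W^+$. Under $Q_\infty$ we have $\varphi(w_1)=\sum_j2^{-j}s_j(w)$. Also $\theta_1w$ is a Brownian motion under $Q_\infty$, because the digits are fair coin tosses. Let $X^{n,m}$ have independent halves, with law $Q_n$ for the past and $Q_m$ for the future. Our process is $X=X^{\infty,\infty}$.

\emph{$X$ is FBM and BBM.} For finite $m$, $\theta_{-U}X^{0,m}$ has density $\int_0^1p_m(\theta_u\omega)\,du$. Let $0\le u<v\le1$. The variables $s_j(\theta_u\omega)$ and $s_j(\theta_v\omega)$ are jointly independent of $\omega|_{[0,2]}$. Given $\omega_{u+1}-\omega_u$, the increment $\omega_{v+1}-\omega_v$ is normal with variance at least $v-u$. So its image under $\varphi$ has conditional density at most $C(v-u)^{-1/2}$, and
\[
\E[p_m(\theta_u\omega)p_m(\theta_v\omega)]\le C(v-u)^{-1/2}.
\]
Thus the densities are bounded in $L^2(\W)$. Letting $m\to\infty$, we see that $\theta_{-U}X^{0,\infty}$ has a density in $L^2(\W)$. Since $Q_n\le2^nQ_0$, the process $\theta_{-U}X^{n,\infty}$ has a density $h_n$ with $\|h_n\|_2\le C2^n$.

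The increments of this process before time $-2t_n$ are Brownian and independent of the later ones. Its increments after time $2$ are Brownian. So $h_n$ is $\cH_{-2t_n}$-measurable and $\E[h_n\mid\cH_2]=1$. With $r=2t_n+2$, the variables $h_n\circ\theta_{ir}-1$, $i\ge1$, are therefore orthogonal. Let $J$ be independent and uniform on $\{1,\dots,16^n\}$, and put $R_n=-U-rJ$. The density of $\theta_{R_n}X^{n,\infty}$ is the average of the $h_n\circ\theta_{ir}$ over $i\le16^n$, so it is within $C2^{-n}$ of $1$ in $L^2(\W)$.

Now $-t_{n+1}\le R_n\le-t_n$, and $X$ and $X^{n,\infty}$ have the same law on $[-t_{n+1},\infty)$. Hence the law of $(\theta_{R_n}X)^+$ is absolutely continuous and within $C2^{-n}$ of $\W^+$ in total variation. Lemma \ref{l:fill} gives times $R_n'$ such that $(\theta_{R_n'}X)^+$ has law $\W^+$ and $\P(R_n'\ne R_n)\le C2^{-n}$. By the Borel--Cantelli lemma, $R_n'\to-\infty$, a.s. So $X$ is FBM, and by symmetry it is BBM.

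\emph{$X$ is not 2BM.} Suppose that $\omega=\theta_SX$ has law $\W$. Almost surely, for all large $j$, we have $|\omega^\pm_{2t_j}-\omega^\pm_{t_j}|\ge t_j^{1/4}$, while $\omega^\pm$ oscillates by at most $j$ within distance $j$ of $t_j$ and of $2t_j$. So, simultaneously for all $u\in\R$, $s_j((\theta_u\omega)^\pm)=s_j(\omega^\pm)$ for all but finitely many $j$. Let $\Gamma_\pm$ be the countable set of $x$ for which $\varphi(x)-\sum_j2^{-j}s_j(\omega^\pm)$ is a dyadic rational. Taking $u=-S$, we see that the curve
\[
\gamma(u)=(\omega_{u+1}-\omega_u,\ \omega_{u-1}-\omega_u),\qquad u\in\R,
\]
hits $\Gamma_+\times\Gamma_-$, a.s.

Fix $t\in\R$. The sets $\Gamma_\pm$ do not depend on any finite number of the $s_j$, so they are determined by the increments outside $[t-1,t+2]$. On $[t,t+1/2]$, the curve $\gamma-\gamma(t)$ is a linear image of planar Brownian motion, so its range has zero area. Condition on all increments outside $[t-1/2,t]\cup[t+1/2,t+1]$. This determines that range and the sets $\Gamma_\pm$, while $\gamma(t)$ still has a density. So $\gamma$ avoids $\Gamma_+\times\Gamma_-$ on $[t,t+1/2]$, a.s. Countably many such intervals cover $\R$, which is a contradiction.
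\end{proof}

\section{Open problems}\label{s:open}

Our results leave the following cases undecided.

\begin{problem}
Does Theorem \ref{t:phase}(ii) hold for every sequence $g_j\to\infty$? For slowly growing gaps, one particle can revisit a part of the path that another has used, and their distance is no longer Markov.
\end{problem}

\begin{problem}
Suppose that the $j$-th piece is a Bessel piece with probability $p_j$ and has unit length otherwise, where $(p_j)$ is nonincreasing. Is $X$ a 2BM exactly when $\sum p_j^2<\infty$, as Theorem \ref{t:exp} suggests?
\end{problem}

\begin{problem}
Replace the Bessel pieces in Theorem \ref{t:bessel} by the skew Brownian pieces of \cite[Example 2.9]{BS}, with $0<|\beta|<1$. For which deterministic gaps is the result a 2BM?
\end{problem}

\end{document}
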